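# Euler–Mahonian descent algebras for colored permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moynihan proved that the descent number on a colored permutation group induces a commutative subalgebra of the group algebra. We show that his algebra is one corner of a larger algebra, which records a cyclic descent number together with the flag major index modulo $rn$. The larger algebra exists for every complex reflection group $G(r,p,n)$ and has an analogue for every irreducible crystallographic root system. For $G(r,p,n)$ we give its product formula and its structure, and for $p=1$ we prove that the modulus $rn$ is best possible. We also determine which ordered color groups make the descent number induce an algebra: exactly the cyclic and dihedral groups, in their natural orders.

## 1. Introduction

A *level sum* of a statistic on a finite group is the sum of all elements on which the statistic takes a given value. The statistic *induces an algebra* if the rational span of its level sums is closed under multiplication.

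### Notation

Fix $r\ge1$ and $n\ge2$, and put $N=rn$. Identify the letter $i$ of color $c$, where $1\le i\le n$ and $0\le c<r$, with the integer $i+cn$. Then $G=G_{r,n}=\mathbb Z_r\wr\mathfrak S_n$ is the group of permutations $\pi$ of $\mathbb Z/N$ with $\pi(x+n)=\pi(x)+n$. We write the values of $\pi$ in $\{1,\dots,N\}$.

Steingrímsson's descent set $\operatorname{Des}\pi$ [S] consists of the $i\in\{1,\dots,n-1\}$ with $\pi(i)>\pi(i+1)$, together with $n$ if $\pi(n)>n$. Let $\operatorname{col}\pi$ be the sum of the colors of $\pi(1),\dots,\pi(n)$, and put
$$\operatorname{des}\pi=|\operatorname{Des}\pi|,\qquad \operatorname{fmaj}\pi=r\sum_{i\in \operatorname{Des}\pi}i-\operatorname{col}\pi .$$
After negating colors, fmaj is the flag major index of Adin and Roichman [AR]. For $p\mid r$, the subgroup $G(r,p,n)$ is defined by $p\mid\operatorname{col}\pi$, or equivalently by $p\mid\operatorname{fmaj}\pi$.

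Let $\delta_i$ be the least positive residue of $\pi(i+1)-\pi(i)$ modulo $N$. Define the integer $\operatorname{cd}\pi\ge 0$ by
$$\delta_1+\dots+\delta_n=n+N\operatorname{cd}\pi .$$
Equivalently, the word $\pi(1)\cdots\pi(N)$ has $1+r\operatorname{cd}\pi$ cyclic descents.

We write $(t;q)_n=\prod_{i=0}^{n-1}(1-tq^i)$. The Gaussian polynomial $\binom ab_q$ is zero for $a<b$.

### Known results

Moynihan's main theorem [M] states that for $\pi\in G_{r,n}$,
$$\frac{\sum_{\sigma\tau=\pi}s^{\operatorname{des}\sigma}t^{\operatorname{des}\tau}}{(1-s)^{n+1}(1-t)^{n+1}}
=\sum_{j,k\ge0}\binom{rjk+j+k+n-\operatorname{des}\pi}{n}s^jt^k. \tag{1}$$
Hence des induces a commutative algebra, spanned by orthogonal idempotents. The case $r=1$ is the Eulerian algebra of Loday [L]. Nakano and Sadahiro [NS] related the corresponding riffle shuffles to carries. For irreducible finite Coxeter groups, Brauner [Br] proved that the descent number induces an algebra exactly in the coincidental types. Type $B$ is due to Bergeron and Bergeron [BB].

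Cellini [C1] constructed affine shuffles $x_m$ in the group algebra of any Weyl group, with $x_mx_{m'}=x_{mm'}$. Fulman (see [F]) expressed their coefficients in type $A$ through cyclic descents and the major index. The cyclic descent number alone induces an algebra on $\mathfrak S_n$ [C2, P].

Lam and Postnikov [LP] defined a circular descent number and a circular major index for Weyl groups. They found how these change under multiplication by the subgroup isomorphic to the coweight lattice modulo the coroot lattice. Recently Rozenfeld [R] introduced the statistic cd on $G_{r,n}$ (his $D$, with colors negated). He found how cd and fmaj change under multiplication by a Coxeter element, and used this to evaluate sums over conjugacy classes.

### New results

For $d\in\mathbb Z$ and $a\in\mathbb Z/N$, let $K_{d,a}$ be the sum of all $\pi\in G$ with $\operatorname{cd}\pi=d$ and $\operatorname{fmaj}\pi\equiv a \pmod N$.

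**Theorem 1.**

(a) *For every $p\mid r$, the $K_{d,a}$ with $p\mid a$ span a unital subring $\mathcal A_p$ of $\mathbb Z\,G(r,p,n)$. Its rank is $rn^2/p$ if $r\ge2$, and $n(n-1)$ if $r=1$.*

(b) *For all $\pi\in G$ and all $N$th roots of unity $\zeta,\xi$,*
$$\frac{\sum_{\sigma\tau=\pi}s^{\operatorname{cd}\sigma}t^{\operatorname{cd}\tau}\zeta^{\operatorname{fmaj}\sigma}\xi^{\operatorname{fmaj}\tau}}{(s;\zeta^r)_n\,(t;\xi^r)_n}
=N\zeta^{\operatorname{fmaj}\pi}\sum_{\substack{j,k\ge0\\ \zeta^{rj+1}=\xi}}\binom{rjk+j+k+n-1-\operatorname{cd}\pi}{n-1}_{\zeta^r}s^jt^k. \tag{2}$$

Moynihan's identity (1) for $G_{r,n-1}$ is the single case $\zeta=\xi=1$ of the $N^2$ identities (2), as we check in Section 2.

Write $\mathcal A=\mathcal A_1$. Unlike Moynihan's algebra, it is usually neither commutative nor semisimple, but its structure can be given exactly. Let $M=\{1,r+1,2r+1,\dots\}$, and let $U$ be the group of complex $N$th roots of unity. Define a preorder on $U$ by writing $\zeta\to\xi$ if $\xi=\zeta^m$ for some $m\in M$. Let $\ell=\ell(\zeta)$ be the order of $\zeta^r$, and put $\gamma=\gamma(\zeta)=n/\ell$. For $\zeta\to\xi$, define $E^i_{\zeta\xi}\in\mathbb CG$ by
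$$\sum_{i=0}^{\gamma-1}x^iE^i_{\zeta\xi}=\frac1N\sum_{\pi:\ \zeta^{1+r\operatorname{cd}\pi}=\xi}\binom{\frac{x-1-r\operatorname{cd}\pi}{r\ell}+\gamma-1}{\gamma-1}\zeta^{\operatorname{fmaj}\pi}\,\pi. \tag{3}$$
For $0\le i<n$ let $U_i=\{\zeta\in U:\gamma(\zeta)>i\}$, except that we remove $1$ from $U_0$ when $r=1$.

**Theorem 2.** *The $E^i_{\zeta\xi}$ with $\zeta,\xi\in U_i$ and $\zeta\to\xi$ form a basis of $\mathbb C\mathcal A$, and*
$$E^i_{\zeta\xi}E^{i'}_{\xi'\eta}=\delta_{ii'}\,\delta_{\xi\xi'}\,E^i_{\zeta\eta}. \tag{4}$$
*Thus $\mathbb C\mathcal A$ is the direct product of the incidence algebras of the preorders $U_0,\dots,U_{n-1}$. The distinct sums $\sum_{\theta^p=1}E^i_{\theta\zeta,\theta\xi}$ of these basis elements form a basis of $\mathbb C\mathcal A_p$. The algebra $\mathbb C\mathcal A_p$ is semisimple if and only if either every prime factor of $n$ divides $r$, or $r=1$ and $n$ is prime.*

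No further information about the flag major index can be retained.

**Theorem 3.** *Let $r+n\ge5$ and $L\ge1$. The statistic $(\operatorname{cd},\ \operatorname{fmaj}\bmod L)$ on $G_{r,n}$ induces an algebra if and only if $L$ divides $rn$. The unreduced pair $(\operatorname{cd},\operatorname{fmaj})$ does not induce an algebra.*

In the three cases with $r+n\le4$, the rank formula shows that $\mathcal A$ is the whole group ring.

Next we vary the color group. Let $\Gamma$ be any group of order $r\ge2$. List its elements as $g_0=1,g_1,\dots,g_{r-1}$, and choose signs $\varepsilon_0=1,\varepsilon_1,\dots,\varepsilon_{r-1}$. Order the letters $(i,g_a)$ lexicographically by $(a,\varepsilon_ai)$. For $\pi\in\Gamma\wr\mathfrak S_n$, let $\operatorname{des}\pi$ be the number of $i<n$ with $\pi(i)>\pi(i+1)$, plus one if the color of $\pi(n)$ is not the identity.

**Theorem 4.** *Fix any $n\ge2$. This descent number induces an algebra on $\Gamma\wr\mathfrak S_n$ if and only if one of the following holds.*

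1. *$\Gamma$ is cyclic, the list is $1,g,g^2,\dots$, and all signs are $+1$.*
2. *$\Gamma$ is dihedral (orders $2$ and $4$ included), the list is $1,g,gh,ghg,\dots$ for generating involutions $g,h$, and the signs alternate.*

*In both cases (1) holds verbatim.*

Case 1 is Moynihan's theorem. Case 2 with $r=2$ is the type $B$ Eulerian algebra of [BB]. Finally, Theorem 5 in Section 6 gives the analogue of Theorem 1(a) for all irreducible crystallographic root systems and all $r$.

To my knowledge, these theorems are new apart from the special cases credited above. For $r=1$, the closure statements in Theorems 1 and 5 can also be deduced by combining [C1], [F] and [LP], although I have not seen them stated. Our main tool, Lemma 6, is a colored and weighted form of Cellini's alcove dilation, in the spirit of Gessel's bipartite $P$-partitions [G]. The proofs use none of these earlier results.

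## 2. Increasing lifts and the proof of Theorem 1

Let $\mathcal F$ be the set of strictly increasing maps $f:\mathbb Z\to\mathbb Z$ such that $f(1),\dots,f(n)$ are distinct modulo $n$ and
$$f(x+n)=f(x)+mn\quad\text{for all }x,$$
for some $m\in M$. Call $m$ the *degree* of $f$. Define its *weight* by
$$\operatorname{wt}f=\frac1n\sum_{i=1}^n\bigl(i-f(i)\bigr)\in\mathbb Z .$$
The set $\mathcal F$ is a monoid under composition, and degrees multiply. Moreover,
$$\operatorname{wt}(fg)=\operatorname{wt}f+(\deg f)\operatorname{wt}g. \tag{5}$$
To see this, write $g(i)=\tau(i)-nb_i$ with $\tau\in\mathfrak S_n$. Then $\operatorname{wt}g=\sum b_i$ and $fg(i)=f(\tau(i))-(\deg f)nb_i$.

Since $mn\equiv n\pmod N$, reduction modulo $N$ is a homomorphism $f\mapsto\bar f$ from $\mathcal F$ to $G$. We call $f$ a *lift* of $\bar f$. The map $\omega(x)=x-1$ has degree $1$ and weight $1$. We also write $\omega$ for its image in $G$, which has order $N$.

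**Lemma 6.** *Let $m,m'\in M$, and let $h\in\mathcal F$ have degree $mm'$. Then $h=fg$ for some $f,g\in\mathcal F$ of degrees $m,m'$. The factorizations with these degrees are exactly the pairs $(f\omega^{-c},\omega^cg)$ with $c\in\mathbb Z$.*

*Proof.* Put $T=\{h(1),\dots,h(n)\}+mn\mathbb Z$. This set contains $h(\mathbb Z)$. It is a union of $n$ residue classes modulo $mn$, and these classes are distinct modulo $n$.

In any factorization, $f(\mathbb Z)$ is a union of $n$ classes modulo $mn$ containing $h(\mathbb Z)$. So $f$ must be an increasing bijection $\mathbb Z\to T$. Such a bijection is unique up to composition on the right with a power of $\omega$.

Conversely, let $f$ be such a bijection. Every block of $mn$ consecutive integers contains $n$ elements of $T$. Hence $f(x+n)=f(x)+mn$, and $f(1),\dots,f(n)$ represent the classes of $T$. Thus $f\in\mathcal F$.

The map $g=f^{-1}h$ is strictly increasing and satisfies $g(x+n)=g(x)+m'n$. If $g(i)\equiv g(i')\pmod n$, then $h(i)\equiv h(i')\pmod n$, so $i\equiv i'\pmod n$. Thus $g\in\mathcal F$. ∎

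**Lemma 7.** *The lifts $f$ of $\pi\in G$ are in bijection with the tuples $(z,e_1,\dots,e_n)\in\mathbb Z\times\mathbb Z_{\ge0}^n$, in such a way that*
$$\deg f=1+r\Bigl(\operatorname{cd}\pi+\sum_{i=1}^ne_i\Bigr),\qquad \operatorname{wt}f=\operatorname{fmaj}\pi+Nz+r\sum_{i=1}^{n-1}ie_i .$$

*Proof.* A lift is specified by an integer $f(n)\equiv\pi(n)\pmod N$ and by the gaps $f(i+1)-f(i)=\delta_i+Ne_i$ for $1\le i\le n$. Every choice with all $e_i\ge0$ gives a lift. The gaps add up to $n\deg f$, which gives the degree formula.

Let $f_\pi$ be the lift with all $e_i=0$ and $n-N<f_\pi(n)\le n$. Define $z$ by $f(n)=f_\pi(n)-Nz$. Then, for $1\le i\le n$,
$$f(i)=\pi(i)-N\bigl(\#\{d\in\operatorname{Des}\pi:d\ge i\}+z+e_i+\dots+e_{n-1}\bigr).$$
Sum over $i$ and use $\sum_{i=1}^n(\pi(i)-i)=n\operatorname{col}\pi$ to obtain the weight formula. ∎

In particular, $\operatorname{fmaj}\pi=\operatorname{wt}f_\pi$. Multiplication by $\omega$ on the left preserves the $\delta_i$, and on the right it permutes them cyclically. Also, $f_{\omega\pi}=f_\pi-1$ unless $f_\pi(n)=n-N+1$, in which case $f_{\omega\pi}=f_\pi-1+N$. Therefore
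$$\operatorname{cd}(\omega\pi)=\operatorname{cd}(\pi\omega)=\operatorname{cd}\pi,\qquad
\operatorname{fmaj}(\omega\pi)=\operatorname{fmaj}\pi+1-N\,[\pi(n)\equiv n+1 \bmod N], \tag{6}$$
where brackets denote an indicator (compare [R]). Hence $\omega K_{d,a}=K_{d,a+1}$.

Identify $G_{r,n-1}$ with the stabilizer $H$ of $n$, by appending the letter $n$ with color $0$. This preserves Des and fmaj. For $\pi\in H$ we have $\delta_n=\pi(1)$, so $\sum\delta_i=n+N\operatorname{des}\pi$. Thus
$$\operatorname{cd}\pi=\operatorname{des}\pi\qquad(\pi\in H).$$
Every element of $G$ is uniquely $\omega^c\pi$ with $c\in\mathbb Z/N$ and $\pi\in H$. By (6), it follows that
$$\text{the number of terms of }K_{d,a}\text{ is }\ \#\{\pi\in G_{r,n-1}:\operatorname{des}\pi=d\}. \tag{7}$$

### Proof of Theorem 1(a)

For $m\in M$ and $a\in\mathbb Z$, put
$$X_{m,a}=\sum_{\deg f=m,\ \operatorname{wt}f=a}\bar f .$$
By Lemma 7 this sum is finite, and
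$$X_{rj+1,a}=\sum_{e_1,\dots,e_n\ge0}K_{\,j-\sum e_i,\ a-r\sum ie_i}. \tag{8}$$
In particular, $X_{m,a}$ depends on $a$ only modulo $N$. The term $e=0$ of (8) is $K_{j,a}$, and all other terms have smaller first index. By induction on $j$, the $X_{m,a}$ and the $K_{d,a}$ have the same integral span.

In Lemma 6, exactly one factorization of $h$ has a right factor of prescribed weight $b$. By (5), its left factor has weight $a$ exactly when $\operatorname{wt}h=a+mb$. Hence
$$X_{m,a}\,X_{m',b}=X_{mm',\,a+mb}. \tag{9}$$
Since $X_{1,0}=1$, the span $\mathcal A$ is a unital ring. So is $\mathcal A_p=\mathcal A\cap\mathbb Z\,G(r,p,n)$.

On $G_{r,n-1}$, the descent number takes the values $0,\dots,n-1$ if $r\ge2$, and the values $0,\dots,n-2$ if $r=1$. By (7), each value contributes $N/p$ nonzero level sums to $\mathcal A_p$. This gives the rank. ∎

### Proof of Theorem 1(b)

For $\zeta\in U$ put $Y_m(\zeta)=\sum_{a\bmod N}\zeta^aX_{m,a}$. By (8),
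$$\sum_{j\ge0}Y_{rj+1}(\zeta)\,t^j=\frac{\sum_\pi t^{\operatorname{cd}\pi}\zeta^{\operatorname{fmaj}\pi}\,\pi}{(t;\zeta^r)_n}. \tag{10}$$
By the $q$-binomial theorem, the coefficient of $\pi$ in $Y_{rj+1}(\zeta)$ is therefore $\zeta^{\operatorname{fmaj}\pi}\binom{j+n-1-\operatorname{cd}\pi}{n-1}_{\zeta^r}$. By (9),
$$Y_m(\zeta)Y_{m'}(\xi)=\sum_{b\bmod N}(\xi\zeta^{-m})^b\,Y_{mm'}(\zeta)=N\,[\xi=\zeta^m]\,Y_{mm'}(\zeta). \tag{11}$$
Set $m=rj+1$ and $m'=rk+1$, so that $mm'=r(rjk+j+k)+1$. Multiply (11) by $s^jt^k$, sum over $j$ and $k$, and take the coefficient of $\pi$. The result is (2). ∎

### Recovering Moynihan's theorem

Take $\zeta=\xi=1$ and $\pi\in H$. The factorizations of $\pi$ in $G$ are the pairs $(\sigma\omega^{-c},\omega^c\tau)$, where $c\in\mathbb Z/N$ and $\sigma\tau=\pi$ in $H$. Their cd values are $\operatorname{des}\sigma$ and $\operatorname{des}\tau$. Thus (2) becomes $N$ times the identity (1) for $G_{r,n-1}$.

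## 3. Proof of Theorem 2

**Matrix units.** Fix $\zeta$. Then $(t;\zeta^r)_n=(1-t^\ell)^\gamma$. Let $j\ge0$ and $0\le d\le n-1$. The coefficient of $t^j$ in $t^d(1-t^\ell)^{-\gamma}$ is zero unless $\ell\mid j-d$. In that case it equals
$$\binom{(j-d)/\ell+\gamma-1}{\gamma-1}.$$
This also holds for $j<d$, because then $-\gamma<(j-d)/\ell<0$ and the binomial coefficient vanishes. For $m=rj+1$, the condition $\ell\mid j-d$ says that $\zeta^{1+rd}=\zeta^m$. Comparing (3) with (10), we obtain
$$\frac1N\,Y_m(\zeta)=\sum_{i<\gamma(\zeta)}m^iE^i_{\zeta,\zeta^m}\qquad(m\in M). \tag{12}$$

Suppose $\zeta\to\xi$ and $\xi'\to\eta$. Infinitely many $m\in M$ satisfy $\zeta^m=\xi$, and infinitely many $m'\in M$ satisfy $(\xi')^{m'}=\eta$. For all these pairs, (11) and (12) show that
$$\sum_{i,i'}m^i(m')^{i'}E^i_{\zeta\xi}E^{i'}_{\xi'\eta}$$
equals $\sum_i(mm')^iE^i_{\zeta\eta}$ if $\xi=\xi'$, and equals $0$ otherwise. This is therefore an identity of polynomials in $m$ and $m'$. Comparing coefficients gives (4).

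**The basis.** The elements $E^i_{\zeta\xi}$ lie in $\mathbb C\mathcal A$ by (3), and they span it by (12). For each $\zeta$ there are $\ell$ choices of $\xi$ and $\gamma$ choices of $i$, so there are $Nn$ elements in all. Also, $\zeta\to\xi$ implies $\gamma(\xi)\ge\gamma(\zeta)$.

If $r\ge2$, these are exactly the elements listed in the theorem. They form a basis because $\dim\mathbb C\mathcal A=Nn$.

If $r=1$, set $x=0$ and $\xi=1$ in (3). In every term, $(1+\operatorname{cd}\pi)/\ell$ is an integer strictly between $0$ and $\gamma$, since $\operatorname{cd}\pi\le n-2$. Hence $E^0_{\zeta1}=0$ for all $\zeta$. The remaining $n^2-n$ elements are those listed in the theorem, and again they form a basis by dimension.

**The subgroups.** Let $\theta^p=1$. The map $\pi\mapsto\theta^{\operatorname{fmaj}\pi}\pi=\theta^{-\operatorname{col}\pi}\pi$ is an automorphism of $\mathbb CG$. Since $\theta^r=1$, formula (3) shows that it sends $E^i_{\zeta\xi}$ to $E^i_{\theta\zeta,\theta\xi}$. The subalgebra of $\mathbb C\mathcal A$ fixed by all these automorphisms is $\mathbb C\mathcal A_p$. So the orbit sums form a basis of $\mathbb C\mathcal A_p$.

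**Semisimplicity.** By (4), the radical $J$ of $\mathbb C\mathcal A$ is spanned by the basis elements $E^i_{\zeta\xi}$ with $\xi\not\to\zeta$. If $J\ne0$, their orbit sums span a nonzero nilpotent ideal of $\mathbb C\mathcal A_p$. If $J=0$, then $\mathbb C\mathcal A_p$ is the fixed ring of a finite group acting on a semisimple complex algebra, so it is semisimple. It remains to decide when $J=0$.

- If every prime factor of $n$ divides $r$, each $m\in M$ is a unit modulo $N$. Then $\to$ is symmetric and $J=0$.
- If $r=1$ and $n$ is prime, $U_0$ consists of the primitive $n$th roots and all other $U_i$ equal $\{1\}$. Again $J=0$.
- Otherwise choose a prime $\rho$ dividing $n$ but not $r$. Choose $m\in M$ divisible by $\rho$, taking $m=\rho$ if $r=1$. For a primitive $N$th root $\zeta$, both $\zeta$ and $\zeta^m$ lie in $U_0$, and $\zeta^m\not\to\zeta$. So $J\neq0$. ∎

**Two special cases.** Put $e=\frac1N\sum_{c\bmod N}\omega^c$. By (3), $E^i_{11}=e\,c_i$, where the $c_i$ are Moynihan's idempotents for $G_{r,n-1}$. These elements span the corner $e\,\mathbb C\mathcal A\,e$, which is therefore isomorphic to his algebra.

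At the other extreme, suppose $\zeta^r$ has order $n$. Then (4) shows that
$$\frac1N\sum_{\pi\in G}t^{\operatorname{cd}\pi}\zeta^{\operatorname{fmaj}\pi}\,\pi=\sum_{d=0}^{n-1}t^dE^0_{\zeta,\zeta^{1+rd}}$$
is idempotent for every $t$. For $r=t=1$ this is Klyachko's idempotent [K].

## 4. Proof of Theorem 3

If $L\mid N$, then $\omega K_{d,a}=K_{d,a+1}$ shows that the level sums span the right ideal $\bigl(\sum_{c=0}^{N/L-1}\omega^{Lc}\bigr)\mathbb Q\mathcal A$. A right ideal is closed under multiplication.

For the converse, note that $\operatorname{cd}\pi=0$ exactly when all $\delta_i=1$, that is, when $\pi$ is a power of $\omega$. Also, $\operatorname{fmaj}\omega^a=a$ for $0\le a<N$.

**Suppose $L<N$ and $L\nmid N$.** The element $B=\sum_{0\le iL<N}\omega^{iL}$ is a level sum containing both $1$ and $\omega^L$. In the expansion of $B^2$, the exponents are multiples of $L$ below $2N$, so none equals $N$ or $N+L$. Hence $1$ has coefficient $1$ in $B^2$, while $\omega^L$ has coefficient $2$. So $B^2$ is not a combination of level sums.

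**Suppose $L>N$, or fmaj is unreduced.** Assume that the statistic induces an algebra. Write $\pi\sim\pi'$ when $\pi$ and $\pi'$ lie in the same level set. Every power of $\omega$ is a level sum, so $\sim$ is invariant under left and right multiplication by powers of $\omega$.

If $\pi\sim\pi'$, then $\omega\pi\sim\omega\pi'$. By (6), it follows that $\pi(n)\equiv n+1$ if and only if $\pi'(n)\equiv n+1$ modulo $N$. Apply this to $\omega^a\pi\omega^b$ and $\omega^a\pi'\omega^b$ for all $a,b$. It gives $\pi=\pi'$, so every level set is a singleton.

Now let $\operatorname{cd}\pi=1$ and $f=f_\pi$. Then $f(0)=f(n)-N-n>-2N$. Since $i-f(i)$ is weakly decreasing in $i$,
$$0\le n-f(n)\le i-f(i)\le 2N-1\qquad(1\le i\le n).$$
Also $n-f(n)<N$, so averaging gives $0\le\operatorname{fmaj}\pi<2N-1$. Hence every term of $K_{1,N-1}$ has flag major index exactly $N-1$, and all these terms lie in one level set.

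By (7), their number is the number of elements of $G_{r,n-1}$ with one descent. These include the $n-2$ adjacent transpositions and the $r-1$ recolorings of the last letter of the identity. The level set therefore has at least $r+n-3\ge2$ elements, a contradiction. ∎

## 5. Proof of Theorem 4

We multiply in $\Gamma\wr\mathfrak S_n$ as follows: if $\tau(i)=(k,g)$ and $\sigma(k)=(l,h)$, then $\sigma\tau(i)=(l,gh)$. Read the indices of $g_a$ and $\varepsilon_a$ modulo $r$.

The two cases of the theorem are together equivalent to
$$g_bg_a=g_{b+\varepsilon_ba}\quad\text{and}\quad\varepsilon_b\varepsilon_a=\varepsilon_{b+\varepsilon_ba}\qquad\text{for all }a,b. \tag{13}$$
Both cases satisfy (13). Conversely, assume (13). If $\varepsilon_b=1$ for $b=1$ or $b=-1$, then all signs are equal and $g_a=g_1^a$. Otherwise, taking $a=\varepsilon_b$ gives $\varepsilon_{b+1}=-\varepsilon_b$ and $g_{b+1}=g_bg_{\varepsilon_b}$. This is case 2, with the involutions $g_1$ and $g_{-1}$.

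### Shuffles

We use the pile model of inverse riffle shuffles, as in [BD, NS]. Take piles $0,\dots,m-1$, where pile $a$ has color $g_a$ and sign $\varepsilon_a$. Distribute $1,\dots,n$ among the piles. Write each pile in its color, increasing or decreasing according to its sign, and concatenate. Let $T_m$ be the sum of the $m^n$ resulting words.

Let $m=rj+1$, and let $\pi(i)$ have color $g_{a_i}$ with $0\le a_i<r$. A distribution produces $\pi$ exactly when each $\pi(i)$ lies in a pile $a_i+ru_i$, where
$$0\le u_1\le\dots\le u_n\le j$$
and the inequality after $u_i$ is strict whenever $i$ is a descent. Hence
$$T_{rj+1}=\sum_\pi\binom{j+n-\operatorname{des}\pi}{n}\pi. \tag{14}$$
By triangularity, these elements have the same span as the level sums of des.

Right multiplication by $T_{m'}$ deals the letters of a word into $m'$ piles in all possible ways. It reverses the piles of negative sign and multiplies the colors in pile $b$ on the left by $g_b$. Thus $T_mT_{m'}$ is the analogous sum for $mm'$ piles $(b,a)$, with $0\le b<m'$ and $0\le a<m$. These piles are ordered lexicographically by $(b,\varepsilon_ba)$. Pile $(b,a)$ has color $g_bg_a$ and sign $\varepsilon_b\varepsilon_a$.

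### Sufficiency

Pile $(b,a)$ occupies position $bm+a$ if $\varepsilon_b=1$, and position $bm+m-1-a$ otherwise. For $m\equiv1\pmod r$, this position is congruent to $b+\varepsilon_ba$ modulo $r$. So (13) gives $T_mT_{m'}=T_{mm'}$ for $m,m'\in M$. Together with (14), this proves closure and the identity (1).

### Necessity

**Step 1: reduction to $n=2$.** Let $\partial$ be the linear map that erases the letter of value $n$. That letter may be dealt to any pile, so $\partial(yT_m)=m\,\partial(y)\,T_m$, where the last $T_m$ is taken on $n-1$ letters. A relation $T_mT_{m'}=\sum_l\lambda_lT_l$ on $n$ letters therefore gives $mm'\,T_mT_{m'}=\sum_ll\lambda_lT_l$ on $n-1$ letters. So we may assume $n=2$.

The coefficient of $\pi$ in $T_{r+1}^2$ is then a number $\kappa_d$ depending only on $d=\operatorname{des}\pi$. Among the piles of $T_{r+1}^2$, the identity color occurs $r+3$ times, and every other color occurs $r+2$ times.

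For $g\ne h$, let $R(g,h)$ count the pairs of piles in which one of color $g$ precedes one of color $h$. This is the coefficient of each word with color sequence $(g,h)$. For $g\neq1$, words with colors $(1,g)$ or $(g,1)$ have one descent. Hence
$$2\kappa_1=R(1,g)+R(g,1)=(r+3)(r+2).$$

**Step 2: the signs.** Suppose that $\nu$ piles have color $g_a$, and that $w$ of them have sign $-\varepsilon_a$. In our order on letters, the increasing word of color $g_a$ has coefficient $\binom\nu2+\nu-w$. The decreasing word has coefficient $\binom\nu2+w$.

For $a=0$ the decreasing word has one descent, and for $a\ne0$ the increasing word has one descent. In both cases $\kappa_1=\binom{r+3}2$ forces $w=0$. Thus $g_a\mapsto\varepsilon_a$ is a homomorphism. The decreasing word of color $g_1$ now gives $\kappa_2=\binom{r+2}2$, so $\kappa_1-\kappa_2=r+2$.

**Step 3: the order.** Define
$$\Lambda(g,h)=\sum_{\substack{0\le a,a'\le r\\ g_a=g,\ g_{a'}=h}}\operatorname{sgn}(a'-a).$$
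This is $0$ if $g$ or $h$ is the identity, and $\Lambda(g_a,g_{a'})=\operatorname{sgn}(a'-a)$ for $0<a,a'<r$. Steps 1 and 2 therefore give
$$R(g,h)-R(h,g)=(r+2)\Lambda(g,h)\qquad(g\ne h).$$

We now compute the left side directly from pairs of piles $(b,a)$ and $(b',a')$. The pairs with $b=b'$ contribute
$$\sum_{b=0}^{r}\varepsilon_b\Lambda(g_b^{-1}g,g_b^{-1}h),$$
in which the term $b=r$ is $\Lambda(g,h)$. For fixed $b$, exactly $1+[g_b=g]$ piles $(b,a)$ have color $g$. So the pairs with $b\ne b'$ contribute
$$\sum_{b,b'=0}^r\operatorname{sgn}(b'-b)\bigl(1+[g_b=g]\bigr)\bigl(1+[g_{b'}=h]\bigr)=\Lambda(g,h)+\psi(g)-\psi(h),$$
where $\psi(g)=\sum_{b,b'}\operatorname{sgn}(b'-b)[g_b=g]$. It follows that
$$r\Lambda(g,h)=\psi(g)-\psi(h)+\sum_{b=0}^{r-1}\varepsilon_b\Lambda(g_b^{-1}g,g_b^{-1}h). \tag{15}$$

For distinct $g,h,k\in\Gamma$, put $o(g,h,k)=\Lambda(g,h)+\Lambda(h,k)+\Lambda(k,g)$. This is $+1$ if $g,h,k$ occur in cyclic order in the list, and $-1$ otherwise. Adding three instances of (15) cancels $\psi$ and gives
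$$r\,o(g,h,k)=\sum_{b=0}^{r-1}\varepsilon_b\,o(g_b^{-1}g,g_b^{-1}h,g_b^{-1}k).$$
Each of the $r$ summands is $\pm1$, so all of them equal $o(g,h,k)$.

Thus left multiplication by $g_b$ preserves the cyclic order when $\varepsilon_b=1$, and reverses it when $\varepsilon_b=-1$. It sends $g_0$ to $g_b$, so $g_bg_a=g_{b+\varepsilon_ba}$. For $r=2$ this relation holds automatically. Together with Step 2, this proves (13). ∎

## 6. Other root systems

Take an irreducible crystallographic root system with Weyl group $W$, simple roots $\alpha_i$ and highest root $\tilde\alpha=\sum n_i\alpha_i$. Let $P=\bigoplus\mathbb Z\varpi_i$ be the coweight lattice, where $\alpha_i(\varpi_j)=\delta_{ij}$, and let $Q$ be the coroot lattice. Let
$$A=\{x:\alpha_i(x)>0\text{ for all }i,\ \tilde\alpha(x)<1\}$$
be the fundamental alcove.

An element $u=(\lambda,w)$ of $P\rtimes W$ acts by $x\mapsto wx+\lambda$. Put $\operatorname{cl}u=\lambda+Q\in P/Q$. The affine Weyl group $Q\rtimes W$ acts simply transitively on alcoves. Hence, for each alcove $B$ and each $a\in P/Q$, exactly one $u$ satisfies $uA=B$ and $\operatorname{cl}u=a$.

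Let $W_r=(P/rP)\rtimes W$, and write $\bar u$ for the image of $u$ in $W_r$. Each $\pi\in W_r$ has a unique lift $u_\pi$ such that $0<\alpha_i<r$ on $u_\pi A$ for all $i$. Define
$$\operatorname{cd}\pi=\min\{j\ge0:u_\pi A\subseteq(rj+1)A\},\qquad \operatorname{cmaj}\pi=\operatorname{cl}u_\pi .$$
For $r=1$, the values $\operatorname{cd}\pi+1$ and $\operatorname{cmaj}\pi$ are the statistics of [LP], evaluated at $\pi^{-1}$.

**Theorem 5.** *For every $r\ge1$, the level sums of $(\operatorname{cd},\operatorname{cmaj})$ span a unital subring of $\mathbb ZW_r$.*

*Proof.* For $m\in M$ and $a\in P/Q$, let $X_{m,a}$ be the sum of $\bar u$ over all $u$ with $uA\subseteq mA$ and $\operatorname{cl}u=a$.

The lifts of $\pi$ that contribute to $X_{rj+1,a}$ are the translates of $u_\pi$ by $r\sum e_i\varpi_i$, where
$$e_i\ge0,\qquad \operatorname{cd}\pi+\sum n_ie_i\le j,\qquad \operatorname{cmaj}\pi+r\sum e_i\varpi_i=a\ \text{ in }P/Q.$$
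So $X_{rj+1,a}$ is the level sum for $(j,a)$ plus an integral combination of level sums with smaller cd. The $X_{m,a}$ therefore have the same integral span as the level sums. Since $X_{1,0}=1$, it suffices to prove
$$X_{m,a}X_{m',b}=X_{mm',\,m'a+b}. \tag{16}$$

Let $u=(\lambda,w)$ and $v=(\mu,w')$ index terms of the two factors. Put $z=(m'\lambda+w\mu,\,ww')$, so that
$$z(x)/m'=u\bigl(v(x)/m'\bigr). \tag{17}$$
Then $zA\subseteq mm'A$. We have $\operatorname{cl}z=m'a+b$ because $W$ acts trivially on $P/Q$, and $\bar z=\bar u\bar v$ because $m'\equiv1\pmod r$.

Conversely, let $z$ index a term of the right side of (16). No root takes an integer value on the connected set $\frac1{m'}zA$. This set therefore lies in a unique alcove $B$, and $B\subseteq mA$. By (17) we must have $uA=B$, and then $\operatorname{cl}u=a$ determines $u$. Equation (17) now determines $v\in P\rtimes W$, which satisfies $vA\subseteq m'A$ and $\operatorname{cl}v=b$. Thus $(u,v)\mapsto z$ is a bijection, proving (16). ∎
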